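\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\title[Critical set estimates in higher co-dimension]{Critical set estimates in higher co-dimension at and beyond the Dini condition}
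\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of $\divv(\dist(X,\Gamma)^{d+1-n}\nabla u)=0$ that vanish on a $d$-dimensional graph $\Gamma\subset\R^n$, $d\le n-2$. Engelstein, Jeznach and Sire bounded the $(n-2)$-dimensional Minkowski content of the singular set, up to the boundary, when $\Gamma$ is $C^{1,1}$. They expected the sharp regularity to be $C^{1,\mathrm{Dini}}$. We prove the bound for all $C^{1,\mathrm{Dini}}$ graphs, and for the whole critical set. We also show that, in contrast with co-dimension one, the Dini condition is not sharp. The bound holds for a range of non-Dini moduli, and for all Lipschitz graphs whose constant is small in terms of the doubling index. The main tool is a Carleman estimate outside of a Lipschitz graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A non-trivial solution of a uniformly elliptic, divergence form equation with Lipschitz coefficients cannot vanish to infinite order \cite{GL}, and the size of its singular and critical sets is controlled by its growth. Following \cite{HHL,CNV}, Naber and Valtorta \cite{NV} bounded the $(n-2)$-dimensional Minkowski content of these sets in terms of the frequency. Their estimate has been extended to H\"older and Dini coefficients under a doubling assumption \cite{HJ,JW}. For harmonic functions, the optimal dependence of the Hausdorff measure on the frequency was recently found in \cite{FGJW}.

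For a harmonic function that vanishes on an open piece of the boundary of a domain, the corresponding results depend on the regularity of that piece:
\begin{enumerate}[(i)]
\item in $C^{1,\mathrm{Dini}}$ domains, doubling holds up to the boundary \cite{AE,KN}, and the singular set \cite{KZ22} and the critical set \cite{JW} have locally finite $\HD^{n-2}$ measure;
\item for every modulus of continuity that fails the Dini condition there is an example whose boundary singular set has infinite $\HD^{n-2}$ measure \cite{KZ23};
\item in Lipschitz domains with small constant, the boundary singular set has zero surface measure \cite{Tolsa}.
\end{enumerate}

This paper concerns boundaries of higher co-dimension. Let $\Gamma\subset\R^n$ be a $d$-dimensional graph with $1\le d\le n-2$. Put $k=n-d-1$ and $\delta(X)=\dist(X,\Gamma)$. In a ball $B$ we consider the problem
\begin{equation}\label{eq:main}
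-\divv(\delta^{-k}\nabla u)=0\ \text{ in }B\setminus\Gamma,\qquad u=0\ \text{ on }\Gamma\cap B,
\end{equation}
which David, Feneuil and Mayboroda \cite{DFM} introduced as a substitute for the Laplace equation outside of $\Gamma$. We write $dm=\delta^{-k}\,dX$ and define the critical set and the doubling index by
\[
\Crit(u)=\{X\notin\Gamma:\nabla u(X)=0\},\qquad
\mathscr N_u(P,r)=\frac{\int_{B_{8r}(P)}u^2\,dm}{\int_{B_r(P)}u^2\,dm}.
\]
The singular set of $u$ is contained in $\Crit(u)\cup\Gamma$. Engelstein, Jeznach and Sire \cite{EJS} proved that its $s$-neighborhood has volume $O(s^2)$ when $\Gamma$ is a $C^{1,1}$ graph. They suggested that the sharp hypothesis should be Dini continuity of the tangent planes, as in (i) and (ii). We show that this hypothesis suffices, and that it is not sharp.

\begin{thm}[Main result]\label{thm:main}
There is $c_0=c_0(n)>0$ with the following property. Suppose:
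\begin{enumerate}[(i)]
\item $0\in\Gamma$ is the graph of $\phi\in C^1(\R^d;\R^{n-d})$, and $|\nabla\phi(x)-\nabla\phi(y)|\le\omega(|x-y|)$ for a non-decreasing function $\omega$ with
\begin{equation}\label{eq:H}
\limsup_{r\to0}\ \frac1{\log\log\log(1/r)}\int_r^1\omega(s)\,\frac{ds}s<c_0;
\end{equation}
\item $\omega(16r_0)\le1/2$, and $u\in C(B_{8r_0})$ solves \eqref{eq:main} in $B_{8r_0}$ with $\mathscr N_u(0,r_0)\le M$.
\end{enumerate}
Then there is $C=C(n,\omega,r_0,M)$ such that $Z=(\Crit(u)\cup\Gamma)\cap B_{r_0}$ satisfies
\begin{equation}\label{eq:conclusion}
\Leb^n(B_s(Z))\le Cs^2\quad(0<s\le r_0),\qquad \HD^{n-2}(Z)\le C.
\end{equation}
Moreover, $Z$ is countably $(n-2)$-rectifiable.
\end{thm}

Here $B_s(Z)$ is the $s$-neighborhood of $Z$. Every Dini modulus satisfies \eqref{eq:H}, since the integral is then bounded. In particular the theorem covers all $C^{1,\alpha}$ graphs, and it contains \cite[Theorem 1.1]{EJS}. Condition \eqref{eq:H} also holds if, for small $r$,
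\[
\omega(r)=\frac{c}{\log(1/r)\,\log\log(1/r)},\qquad 0<c<c_0,
\]
and this modulus is not Dini. The power $s^2$ cannot be improved, by the examples in \cite[Section 2]{EJS}.

Most of the work goes into the following estimate, which implies in particular that $u$ vanishes to finite order at the boundary.

\begin{thm}[Doubling on the boundary]\label{thm:doubling}
Under the hypotheses of Theorem \ref{thm:main}, we have $\mathscr N_u(P,r)\le C(n,\omega,r_0,M)$ for all $P\in\Gamma\cap B_{3r_0}$ and $0<r\le r_0/3$.
\end{thm}

Once doubling is known, no modulus of continuity is needed at all.

\begin{thm}[Lipschitz graphs]\label{thm:lip}
For every $M$ there are $\eps=\eps(n,M)>0$ and $C=C(n,M)$ such that the following holds. If $0\in\Gamma$ is the graph of an $\eps$-Lipschitz function, and $u\in C(B_8)$ solves \eqref{eq:main} in $B_8$ with $\mathscr N_u(0,1)\le M$, then the conclusions of Theorem \ref{thm:main} hold with $r_0=1$.
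\end{thm}

\begin{cor}[$C^1$ graphs]\label{cor:C1}
Let $\Gamma$ be any $C^1$ graph, and let $u$ be a continuous solution of \eqref{eq:main} near $P\in\Gamma$. Suppose that $r^{-\nu}\int_{B_r(P)}u^2\,dm$ does not tend to $0$ as $r\to0$, for some $\nu>0$. Then the conclusions of Theorem \ref{thm:main} hold in some ball centered at $P$, with a constant depending on $u$.
\end{cor}

We have not been able to remove the finite order assumption from Corollary \ref{cor:C1}, and we do not claim that \eqref{eq:H} is optimal. The corollary shows that local finiteness can fail on a $C^1$ graph only at a point where $u$ vanishes to infinite order. As in \cite{EJS}, the dependence of our constants on $M$ is not explicit.

\subsection{Technical comparison to prior work}
The proof in \cite{EJS} flattens $\Gamma$ and shows that an Almgren frequency is almost monotone. This needs the new coefficients to be Lipschitz, which is where $C^{1,1}$ enters. In co-dimension one, Dini domains are treated by arranging that the boundary term in the Rellich identity has a favorable sign \cite{AE,KN,KZ22}. That device uses the fact that the domain lies on one side of its boundary, which is not the case here.

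We replace monotonicity by Carleman estimates. If $\Gamma$ has Lipschitz constant $\eps$ at some scale, and $N$ is the logarithm of the doubling index at that scale, we prove the following alternative.
\begin{enumerate}[(a)]
\item If $\eps N$ is small, then $N$ stays bounded at all smaller scales.
\item Otherwise, provided $\eps\log N$ is small, $N$ grows by a factor of at most $1+C\eps\log N$ from this scale to the next.
\end{enumerate}
The loss in (b) is linear in $\log N$, so the Dini condition keeps $\log N$ bounded. Statement (a) is what lets us go further. The new ingredient in (b) is a weight that increases away from $\Gamma$ with a small slope, and that is smoothed along $\Gamma$ over a length much greater than the distance to $\Gamma$. We combine it with a virial estimate in a thin tube around $\Gamma$.

Several other ingredients are known. Power weights whose exponent lies in a spectral gap are classical (see \cite{JK}), as are the commutator method and the convexification of weights (see \cite{Hor,KT}). The homogeneous solutions in the flat case were classified in \cite{EJS}, and the summation over Whitney balls when $d<n-2$ is remarked on there. The persistence of a doubling bound at a value outside the spectrum has been used in other settings, for instance in \cite{Ding,LS,HJ}. When $d=n-2$ we use the pinching and cone-splitting ideas of \cite{CNV,NV}. Our covering argument differs from the one in \cite{EJS}. It does not compare the blow-ups at different scales, and this is why it applies to Lipschitz graphs.

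\subsection{Outline of the argument and the paper}
Section \ref{sec:flat} treats the flat boundary. Section \ref{sec:lip} collects interior and compactness estimates outside of Lipschitz graphs. The main Carleman estimate is proved in Section \ref{sec:carleman}. In Section \ref{sec:doubling} we deduce (a), (b) and Theorem \ref{thm:doubling}. Section \ref{sec:cover} contains the covering argument and the proofs of the remaining results. The changes of variables are constructed in Appendix \ref{sec:app}.

\subsection*{Notation and weak solutions}
We write $X=(x,t)\in\R^d\times\R^{n-d}$. Constants $c,C$ depend only on $n$ unless we say otherwise. Except where the hypotheses of Theorem \ref{thm:main} are in force, $\Gamma$ is the graph of a function $\phi$ with $\phi(0)=0$ and Lipschitz constant at most $\eps\le1$. We put
\[
\rho=|t-\phi(x)|,\qquad \theta=(t-\phi(x))/\rho\in\Sph^k,\qquad \An=\{e^{-2}<|X|<e^2\}.
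\]
Then $\rho/2\le\delta\le\rho$ and $dm\simeq dx\,d\rho\,d\theta$. The norm of $L^2(dm)$ is $\norm{\cdot}$. Off $\Gamma$, the equation reads $Lu=0$, where
\[
L=\Delta+b\cdot\nabla,\qquad b=-k\nabla\delta/\delta .
\]

Let $W_0$ be the space of $U\in W^{1,2}_{\mathrm{loc}}(\R^n\setminus\Gamma)$ that have compact support in $\R^n$ and satisfy $U/\rho,\nabla U\in L^2(dm)$. Let $W^2_0$ consist of those $U\in W_0$ that also satisfy $\rho\nabla^2U\in L^2(dm)$. By cutting off near $\Gamma$ and mollifying, one sees that $C_c^\infty(\R^n\setminus\Gamma)$ is dense in both spaces. Hardy's inequality in the variable $\rho$ gives
\begin{equation}\label{eq:hardy}
\norm{U/\rho}\le C\norm{\nabla_tU},\qquad U\in W_0 .
\end{equation}
A \emph{solution in $B$} is a weak solution $u$ in $B\setminus\Gamma$ such that $\zeta u\in W_0$ for all $\zeta\in C_c^\infty(B)$. It satisfies Caccioppoli's inequality
\begin{equation}\label{eq:cacc}
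\norm{\zeta\nabla u}+\norm{\zeta u/\rho}\le C\norm{u\nabla\zeta}.
\end{equation}
Every continuous weak solution that vanishes on $\Gamma$ is a solution in this sense: test the equation with $\zeta^2\sgn(u)(|u|-\eta)_+$, use \eqref{eq:hardy}, and let $\eta\to0$. By interior estimates in Whitney balls, solutions are $C^1$ off $\Gamma$, and $\zeta u\in W_0^2$. Finally, for $P\in\Gamma$ we set
\[
H(P,r)=\int_{B_r(P)}u^2\,dm,\qquad N(P,r)=\frac12\log\frac{H(P,er)}{H(P,r)},
\]
and we omit $P$ when $P=0$.

\section{Homogeneous solutions and estimates in the flat space}\label{sec:flat}

In this section $\phi=0$, so that $\delta=\rho=|t|$ and $L$ is the operator
\[
L_0=\Delta_x+\partial_\rho^2+\rho^{-2}\Delta_\theta .
\]
In polar coordinates, with $s=\log|X|$,
\begin{equation}\label{eq:polar}
L_0=e^{-2s}\big(\partial_s^2+(d-1)\partial_s-\B\big),\qquad dm=e^{(d+1)s}\,ds\,dm_{\Sph},
\end{equation}
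where $dm_{\Sph}=\rho^{-k}d\HD^{n-1}$ on $\Sph^{n-1}$. We take $\B$ to be the Friedrichs extension from $C_c^\infty(\Sph^{n-1}\setminus\R^d)$. By \eqref{eq:hardy}, its form domain consists of the $V$ with $V/\rho,\nabla V\in L^2(dm_{\Sph})$.

\subsection{The spectrum}
For integers $j\ge0$, let $\gamma_j\ge1$ solve $\gamma_j(\gamma_j-1)=j(j+k-1)$. Put
\[
\F=\{\gamma_j+i:\ i,j\ge0\text{ integers}\},\qquad \F'=\F+\tfrac{d+1}2 .
\]
These sets are locally finite. Parts (i) and (iii) of the next lemma are contained in \cite[Section 3 and Appendix A]{EJS}; we include a short proof.

\begin{lemma}\label{lem:spec}
\begin{enumerate}[(i)]
\item $\B$ has an orthonormal basis of eigenfunctions, with eigenvalues $\Lambda(\Lambda+d-1)$, $\Lambda\in\F$.
\item There is $\tau_*\in[1,2)$ such that $\T=\{\tau_*,\tau_*+1,\dots\}$ has positive distance from $\F$.
\item Every solution in $B_R$ is an orthogonal sum of homogeneous solutions with degrees in $\F$. In particular $H(r)=\sum_{\nu\in\F'}a_\nu r^{2\nu}$ for $r\le R$, with $a_\nu\ge0$.
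\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $j$ on $\Sph^k$, let $q(x)$ be a homogeneous polynomial of degree $i$, and put $\Lambda=\gamma_j+i$. Then $L_0(\rho^{\gamma_j}Yq)=\rho^{\gamma_j}Y\Delta q$. The restriction of $\rho^{\gamma_j}Yq$ to $\Sph^{n-1}$ lies in the form domain, and \eqref{eq:polar} gives
\[
\B(\rho^{\gamma_j}Yq)=\Lambda(\Lambda+d-1)\rho^{\gamma_j}Yq-\rho^{\gamma_j}Y\Delta q .
\]
So $\B$ preserves each finite-dimensional space $\{\rho^{\gamma_j}Yq:\deg q\le i\}$, and it is triangular there. These spaces have dense span, because on the sphere $\rho^2=1-|x|^2$ and $dm_{\Sph}=\rho^{-1}dx\,d\theta$. This proves (i).

Since $\gamma_j-j\to k/2$, the image of $\F$ in $\R/\mathbb Z$ has countable closure. This proves (ii).

By \eqref{eq:polar}, each coefficient of a solution in the eigenfunction expansion is a combination of $r^\Lambda$ and $r^{1-d-\Lambda}$. The second term is excluded because $u/\rho\in L^2(dm)$ near the origin. This proves (iii).
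\end{proof}

\subsection{Weighted estimates}
For $\tau\in\T$ and $a\in\R$, write
\[
[U]_a=\norm{\,|X|^{-a-\frac{d+1}2}\big(|X||\nabla U|+\tau|U|\big)}.
\]

\begin{lemma}[Exponents in a gap]\label{lem:gap}
Let $\tau\in\T$, let $U\in W_0$ vanish near the origin, and put $v=|X|^{-\tau}U$. Then
\[
[U]_\tau+\tau\norm{\,|X|^{-\frac{d+1}2}X\cdot\nabla v}\le C\tau\,\sup_\psi\int\nabla U\cdot\nabla\psi\,dm,
\]
where the supremum is over $\psi\in C_c^\infty(\R^n\setminus\R^d)$ with $[\psi]_{1-d-\tau}\le1$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $s$, with dual variable $\xi$, and expand in eigenfunctions of $\B$. Put $q=\tau+\Lambda+|\xi|$ and $\tilde\psi=|X|^{\tau+d-1}\psi$. Then $[U]_\tau$ and $[\psi]_{1-d-\tau}$ are comparable to the $L^2$ norms of $q\hat v$ and of $q$ times the transform of $\tilde\psi$. By \eqref{eq:polar}, $-\int\nabla U\cdot\nabla\psi\,dm$ is the pairing of the transform of $\tilde\psi$ with $p\hat v$, where
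\[
p=(\tau+i\xi-\Lambda)(\tau+i\xi+\Lambda+d-1).
\]
The supremum is therefore comparable to the $L^2$ norm of $p\hat v/q$. Since $|\tau-\Lambda|\ge c$,
\[
|p|/q\ge c\,(1+|\xi|+|\tau-\Lambda|)\ge c\,(q/\tau+|\xi|),
\]
and the lemma follows.
\end{proof}

For functions supported in a thin tube, the derivatives in $t$ satisfy a better estimate. Write $\norm{F}_\tau=\norm{\,|X|^{-\tau}F}$ and $\kappa=\min\{1,\tau\rho\}$.

\begin{lemma}[Flat tubes]\label{lem:flattube}
Let $\tau\in\T$, $\tau^{-1}\le h\le1$ and $V\in C_c^\infty(\An\cap\{0<\rho<2h\})$. Put $E=\norm{\kappa L_0V}_\tau$. Then
\begin{align}
\tau\norm V_\tau+\norm{\nabla V}_\tau&\le CE,\label{eq:t1}\\
\norm{\kappa\nabla V/\rho}_\tau+\norm{\kappa\nabla\nabla_tV}_\tau&\le C\tau hE,\label{eq:t2}\\
\norm{\kappa\nabla^2V}_\tau&\le C\tau\min\{1,\tau h^2\}E.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Let $v=|X|^{-\tau}V$. We have $1/\kappa\le1+1/(\tau\rho)$. Applying \eqref{eq:hardy} to a cutoff of $|X|^\tau\psi$, we get
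\[
\Big|\int\psi\,L_0V\,dm\Big|\le E\,\norm{\,|X|^\tau\psi/\kappa}_{L^2(\An,dm)}\le C\tau^{-1}E\,[\psi]_{1-d-\tau}.
\]
So Lemma \ref{lem:gap} gives \eqref{eq:t1}, together with $\tau\norm{X\cdot\nabla v}\le CE$.

Next we use a virial identity. With $a=\tau(\tau+d-1)$,
\[
|X|^{-\tau}L_0V=L_0v+2\tau|X|^{-2}X\cdot\nabla v+a|X|^{-2}v .
\]
Multiply by $t\cdot\nabla_tv+v/2$ and integrate. Since $\int t\cdot\nabla_tF\,dm=-\int F\,dm$, we obtain
\[
\norm{\nabla_tv}^2=a\int\frac{\rho^2v^2}{|X|^4}\,dm+\int\Big(\frac{2\tau X\cdot\nabla v}{|X|^2}-|X|^{-\tau}L_0V\Big)\Big(t\cdot\nabla_tv+\frac v2\Big)\,dm .
\]
On the support of $v$ we have $\rho\le2h\kappa$, and $|t\cdot\nabla_tv+v/2|\le\rho(|\nabla_tv|+|v|/\rho)$. By \eqref{eq:hardy}, the right side is thus at most $Ch^2E^2+ChE\norm{\nabla_tv}$. Hence $\norm{\nabla_tv}\le ChE$. As $|X|^{-\tau}\nabla_tV=\nabla_tv+O(\tau\rho|v|)$, it follows that
\begin{equation}\label{eq:t4}
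\norm{\nabla_tV}_\tau+\norm{V/\rho}_\tau\le ChE .
\end{equation}

For any locally Lipschitz $\zeta$, integration by parts gives
\[
\int\zeta^2|\nabla V|^2\,dm\le4\int|\nabla\zeta|^2V^2\,dm+2\int\zeta^2|VL_0V|\,dm .
\]
Take $\zeta=|X|^{-\tau}\kappa/\rho$. Then $|\nabla\zeta|\le C\tau|X|^{-\tau}/\rho$ and $\zeta^2\le\tau|X|^{-2\tau}\kappa/\rho$. So \eqref{eq:t4} gives the bound for the first term in \eqref{eq:t2}. Since $\rho\le2h\kappa$, this bound and \eqref{eq:t1} imply
\begin{equation}\label{eq:t5}
\norm{\nabla V}_\tau\le C\min\{1,\tau h^2\}E .
\end{equation}

Finally, for each coordinate direction $i$, testing $\Delta V$ against $\partial_i(\zeta^2\partial_iV)$ gives
\[
\int\zeta^2|\nabla\partial_iV|^2\,dX\le C\int|\nabla\zeta|^2|\partial_iV|^2\,dX+C\int\zeta^2|\Delta V|^2\,dX .
\]
Take $\zeta=|X|^{-\tau}\kappa\rho^{-k/2}$. Then $|\nabla\zeta|\le C\tau|X|^{-\tau}\rho^{-k/2}$, and $\kappa|\Delta V|\le\kappa|L_0V|+k\tau|\nabla_tV|$. Therefore
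\[
\norm{\kappa\nabla\partial_iV}_\tau\le C\tau\norm{\partial_iV}_\tau+C\tau hE .
\]
With \eqref{eq:t4} and \eqref{eq:t5}, this proves the rest of \eqref{eq:t2} and also \eqref{eq:t3}.
\end{proof}

\section{Solutions outside of Lipschitz graphs}\label{sec:lip}

\subsection{Estimates away from the boundary}
We use two interior results for solutions of $\Delta v+b\cdot\nabla v=0$, where $b$ is a gradient and $|b|\le1$. The first is the three-ball inequality \cite{GL,ARRV}: for a solution in $B_8$,
\[
\norm v_{L^2(B_3)}\le C\norm v_{L^2(B_1)}^\vartheta\norm v_{L^2(B_8)}^{1-\vartheta},\qquad\vartheta=\vartheta(n)\in(0,1).
\]
Subtract from $v$ its mean over $B_1$, and use the Caccioppoli and Poincar\'e inequalities. This gives
\begin{equation}\label{eq:3ball}
\norm{\nabla v}_{L^2(B_2)}\le C\norm{\nabla v}_{L^2(B_1)}^\vartheta\norm{\nabla v}_{L^2(B_8)}^{1-\vartheta}.
\end{equation}
The second is the following.

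\begin{thm}[{\cite[Theorem 1.1 and the remarks after it]{NV}}]\label{thm:NV}
There is $s_0=s_0(n)\in(0,1/4]$ with the following property. If $v$ is a non-constant solution in $B_1$ and
\[
2s_0\int_{B_{2s_0}}|\nabla v|^2\le N_0\int_{\partial B_{2s_0}}(v-v(0))^2,
\]
then $\Leb^n(B_s(\{\nabla v=0\})\cap B_{s_0})\le C(n,N_0)s^2$ for all $s>0$. Moreover, $\{\nabla v=0\}\cap B_{s_0}$ is countably $(n-2)$-rectifiable.
\end{thm}

For $X\notin\Gamma$, let $B_X$ be the ball with center $X$ and radius $s_0\delta(X)/(100k)$. After rescaling, \eqref{eq:3ball} applies with $B_X$ in place of $B_1$, and Theorem \ref{thm:NV} applies with $B_X$ in place of $B_{s_0}$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
There is $\beta=\beta(n)\geq1$ such that the following holds. Let $u$ be a solution in $B_8$ with $H(8)=1$ and $\mathscr N_u(0,1)\le M$. Then, with $C_M=C(n,M)$,
\begin{align}
\int_{B_X}|\nabla u|^2&\ge\exp\big(-C_M\delta(X)^{-\beta}\big)&&\text{for }X\in B_4\setminus\Gamma,\label{eq:lower}\\
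N(P,r)&\le C_Mr^{-\beta}&&\text{for }P\in\Gamma\cap B_3,\ 0<r\le1.\label{eq:apriori}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:cacc}, $\int_{B_{15/2}}(|\nabla u|^2+u^2/\rho^2)\,dm\le C$. In particular $\int_{B_2\cap\{\rho<2\eta\}}u^2\,dm\le C\eta^2$. Fix $(x,\theta)$, integrate $\partial_\rho u$ starting from $\rho'$, and average over $\rho'\in(\eta,2\eta)$. This gives
\[
\frac1M\le H(1)\le C\eta+C\int_{B_2\cap\{\rho>\eta\}}|\nabla u|^2\,dm .
\]
Take $\eta=c/M$. We find $X_0\in B_2$ with $\rho(X_0)>\eta$ and $\int_{B_{X_0}}|\nabla u|^2\ge c(n,M)$.

Any $X\in B_4\setminus\Gamma$ can be joined to a fixed point of $\{x=0,\ \rho=1\}$ by first changing $\rho$ to $1$, then changing $x$ to $0$, and then rotating $\theta$. The last step is possible because $k\ge1$, and the path stays in $B_7$. Hence $X_0$ and $X$ are joined by points $X_0,X_1,\dots,X_l=X$ in $B_7$ with
\[
B_{X_i}\subset2B_{X_{i+1}},\qquad l\le C(n,M)+C|\log\delta(X)|.
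\]
Applying \eqref{eq:3ball} $l$ times gives $\int_{B_X}|\nabla u|^2\ge\exp(-C(n,M)\vartheta^{-l})$, which is \eqref{eq:lower}.

For \eqref{eq:apriori}, take $X=P+(0,r\theta/4)$ with any $\theta\in\Sph^k$. Then $H(P,er)\le1$, and $H(P,r)\ge cr^2\int_{B_X}|\nabla u|^2$ by \eqref{eq:cacc}.
\end{proof}

\begin{lemma}[Whitney regions]\label{lem:whitney}
Let $u$ be a solution in $B_8$ with $\mathscr N_u(0,1)\le M$, and let $\eta>0$. Then $Z_\eta=\Crit(u)\cap B_2\cap\{\delta\ge\eta\}$ is countably $(n-2)$-rectifiable, and
\[
\Leb^n(B_s(Z_\eta))\le C(n,M,\eta)s^2,\qquad0<s\le1 .
\]
\end{lemma}

\begin{proof}
Cover $Z_\eta$ by at most $C(n,\eta)$ balls $\frac12B_X$ with $X\in Z_\eta$. For each of them, rescale $B_X$ to $B_{s_0}$, and let $v$ be the rescaling of $u-u(X)$. Then $\Delta(v^2)\ge|\nabla v|^2-v^2$. With $R=2s_0$, Green's identity gives
\[
2R\int_{\partial B_R}v^2=2n\int_{B_R}v^2+\int_{B_R}(R^2-|Y|^2)\Delta(v^2)\,dY\ge3s_0^2\int_{B_{s_0}}|\nabla v|^2 .
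\]
So Theorem \ref{thm:NV} applies with $N_0=3\int_{2B_X}|\nabla u|^2/\int_{B_X}|\nabla u|^2$. This is at most $C(n,M,\eta)$ by \eqref{eq:cacc} and \eqref{eq:lower}. We obtain the estimate for $s\le c\eta$, and it is trivial for larger $s$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Let $0\in\Gamma_l$ be graphs whose Lipschitz constants tend to $0$. Let $u_l$ be corresponding solutions in $B_R$ with $H_{u_l}(R)$ bounded. Then a subsequence converges in $C^1_{\mathrm{loc}}(B_R\setminus\R^d)$ to a solution $v$ of the flat problem, and $H_v(R)\le\liminf H_{u_l}(R)$. Moreover, $H_{u_l}(P_l,r)\to H_v(P,r)$ whenever $\Gamma_l\ni P_l\to P$ and $\overline{B_r(P)}\subset B_R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dist}, the coefficients converge locally uniformly off $\R^d$. Interior $W^{2,p}$ estimates then give the convergence. By \eqref{eq:cacc}, the integrals of $|\nabla u_l|^2+u_l^2/\delta_l^2$ against $dm_l$ are bounded on smaller balls. Fatou's lemma shows that $v$ is a solution and gives the bound for $H_v(R)$. The same estimate shows that $\{\delta_l<\eta\}$ contributes $O(\eta^2)$ to $H_{u_l}(P_l,r)$, which gives the last claim.
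\end{proof}

\begin{lemma}[Persistence]\label{lem:persist}
Let $\tau>0$ with $\tau\notin\F'$. If $\eps\le\eps(n,\tau)$ and $u$ is a solution in $B_{er}(P)$, $P\in\Gamma$, then $N(P,r)\le\tau$ implies $N(P,r/e)\le\tau$.
\end{lemma}

\begin{proof}
Suppose not. Normalize so that $P=0$, $r=1$ and $H(1)=1$. Lemma \ref{lem:compact} yields a flat solution with $H(1)=1$, $H(e)\le e^{2\tau}$ and $H(1/e)\le e^{-2\tau}$. By Lemma \ref{lem:spec},
\[
\sum_{\nu\in\F'}a_\nu=1,\qquad\sum_{\nu\in\F'}a_\nu\big(e^{2(\nu-\tau)}+e^{-2(\nu-\tau)}\big)\le2 .
\]
This is impossible, since $\tau\notin\F'$.
\end{proof}

\section{The Carleman estimate}\label{sec:carleman}

This section is devoted to the following estimate.

\begin{prop}\label{prop:carleman}
There is $c_*>0$ such that, if $\tau\ge3$, $\eps\tau\ge1$ and $\eps\log\tau\le c_*$, then
\[
\norm{\,|X|^{-\tau}U}\le\tau^{C\eps\tau}\norm{\,|X|^{-\tau}\rho\,LU}
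\]
for every $U\in W_0^2$ with support in $\An$.
\end{prop}

We prove one estimate in the tube $\{\rho<h\}$, where $h\simeq1/(\eps\tau)$, and another in $\{\rho>h/32\}$. The weight in the second estimate grows by a large power of $\tau$ across the overlap, and this allows us to glue the two.

\subsection{The estimate near the boundary}

\begin{lemma}\label{lem:tube}
There is $c_1\in(0,1)$ such that, if $\tau\in\T$, $\tau^{-1}\le h\le1$ and $\eps\tau h\le c_1$, then
\[
\norm{\,|X|^{-\tau}(|U|+|\nabla U|)}\le C\tau\norm{\,|X|^{-\tau}\rho\,LU}
\]
for every $U\in C_c^\infty(\An\cap\{0<\rho<h\})$.
\end{lemma}

\begin{proof}
The hypotheses imply $\eps\le c_1$. Let $\Psi$ be the map of Lemma \ref{lem:flatten}, which preserves $|X|$. Apply Lemma \ref{lem:flattube} to $V=U\circ\Psi^{-1}$, and let $E$ be as there. By \eqref{eq:t3} and $\eps\tau h\le1$,
\[
(h+\eps)\norm{\kappa\nabla^2V}_\tau\le C(\tau h+\eps\tau^2h^2)E\le C\tau hE .
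\]
Together with \eqref{eq:pullback} and \eqref{eq:t2}, this gives
\[
E\le C\tau\norm{\,|X|^{-\tau}\rho\,LU}+C\eps\tau h\,E .
\]
The last term is absorbed if $c_1$ is small, and \eqref{eq:t1} finishes the proof.
\end{proof}

\subsection{The estimate away from the boundary}
Let $\tau\ge3$ and $\eps\tau\ge1$, and let $K$ be a large parameter. We use the following quantities:
\begin{equation}\label{eq:param}
\alpha=\frac1{\log\tau},\qquad\sigma=\frac{K\eps}{\alpha},\qquad\lambda=\frac\eps\sigma=\frac\alpha K,\qquad\mu=\sigma\tau,\qquad h=\frac{c_1}{2\eps\tau}.
\end{equation}
Assume $\sigma\le1$, let $\Phi_\sigma$ be given by Lemma \ref{lem:whitneyext}, and put $T=t-\Phi_\sigma(X)$. Our weight is $e^w$, where
\[
w=w_0+g,\qquad w_0=f(\log|X|),\qquad f(s)=-\tau s+\mu s^2,\qquad g=\mu|T|^{1+\alpha}.
\]

\begin{lemma}\label{lem:outer}
There are dimensional constants $K_0,\sigma_0,C$ such that, if $K\ge K_0$ and $\sigma\le\sigma_0$, then
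\[
\int e^{2w}(U^2+|\nabla U|^2)\,dX\le C\int e^{2w}|LU|^2\,dX
\]
for every $U\in C_c^\infty(\An\cap\{\rho>h/32\})$.
\end{lemma}

\begin{proof}
In this proof integrals are taken with respect to Lebesgue measure, and constants do not depend on $K$. Note that $\mu\ge K$, $\tau\ge K/\sigma_0$ and $\eps\le\sigma_0/K$. So by taking $K_0$ large and $\sigma_0$ small we can make $\alpha$, $\eps$ and $1/\mu$ as small as we like. In particular $h/32\ge1/\tau$. On the support of $U$ we then have
\begin{equation}\label{eq:range}
\tau^{-1}\le\rho\le C,\qquad\alpha\mu\rho\ge cK,\qquad\rho/2\le|T|\le2\rho,\qquad|T|^\alpha\simeq1 .
\end{equation}

\textbf{Step one: the weight.} Lemma \ref{lem:whitneyext} gives $|\nabla^jg|\le C\mu\rho^{1-j}$ for $1\le j\le4$, and $|\nabla_tg|\ge c\mu$. The Hessian of $z\mapsto|z|^{1+\alpha}$ is at least $\alpha|z|^{\alpha-1}I$. For $\xi=(\xi_x,\xi_t)\in\R^n$, the same lemma gives
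\[
|DT\,\xi|^2\ge\tfrac12|\xi_t|^2-C\lambda^2\sigma^2|\xi|^2,\qquad|\nabla^2T(\xi,\xi)|\le\frac{C\lambda}\rho\big(|\xi_t|^2+\sigma^2|\xi|^2\big).
\]
Since $\lambda=\alpha/K$, the chain rule yields
\begin{equation}\label{eq:hess}
\nabla^2g(\xi,\xi)\ge\frac{\alpha\mu}\rho\Big(c|\xi_t|^2-\frac CK\sigma^2|\xi|^2\Big).
\end{equation}

On $\An$ we have $-2\tau\le f'\le-\tau/2$ and $f''=2\mu$. Write $r=|X|$. As $\mu\le\sigma_0\tau$, we get $|\nabla w|\simeq|\partial_rw|\simeq\tau$. Also $|\nabla_tw_0|\le C\tau|t|\le C\tau\rho+C\eps\tau$, and $\eps\tau=\lambda\mu$. Hence
\begin{equation}\label{eq:gradt}
c\mu^2-C\tau^2\rho^2\le|\nabla_tw|^2\le C\mu^2+C\tau^2\rho^2 .
\end{equation}

\textbf{Step two: the Laplacian.} Let $v=e^wU$. Then $e^w\Delta U=Sv+S'v$, where $S=\Delta+|\nabla w|^2$ and $S'=-2\nabla w\cdot\nabla-\Delta w$. Integrating by parts in the cross term gives the usual inequality
\begin{equation}\label{eq:comm}
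\int e^{2w}|\Delta U|^2\ge\int|Sv|^2+4Q(w_0)+4Q(g)-\int(\Delta^2w)v^2,
\end{equation}
where $Q(F)=\int\nabla^2F(\nabla v,\nabla v)+\nabla^2F(\nabla w,\nabla w)v^2$. We will bound the right side from below by the sum of
\[
I_1=\alpha\mu\int\frac{|\nabla_tv|^2+\mu^2v^2}\rho,\qquad I_2=\mu\tau^2\int v^2,\qquad I_3=\int|Sv|^2 .
\]
For smooth $p$ we have
\begin{equation}\label{eq:energy}
\int p\,\big(|\nabla v|^2-|\nabla w|^2v^2\big)=-\int p\,v\,Sv+\frac12\int v^2\Delta p .
\end{equation}
Take $p=1/|T|$. Since $\rho\ge1/\tau$, this gives $\int|\nabla v|^2/\rho\le C\tau^2\int v^2/\rho+C\tau^{-1}I_3$. Therefore
\begin{equation}\label{eq:tang}
\alpha\mu\sigma^2\int\frac{|\nabla v|^2}\rho\le C(I_1+I_3).
\end{equation}
From \eqref{eq:hess}, \eqref{eq:gradt} and \eqref{eq:tang} we obtain
\[
Q(g)\ge cI_1-C\alpha I_2-\frac CK(I_1+I_3).
\]

Next, $\nabla^2w_0(\xi,\xi)=r^{-2}\big(f'|\xi|^2+(f''-2f')\xi_r^2\big)$, where $\xi_r$ is the radial component of $\xi$. Since $f''-2f'>0$,
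\[
Q(w_0)\ge\int\frac{f'}{r^2}\big(|\nabla v|^2-|\nabla w|^2v^2\big)+\int\frac{f''(\partial_rw)^2+2f'\big(|\nabla w|^2-(\partial_rw)^2\big)}{r^2}\,v^2 .
\]
By \eqref{eq:energy}, the first integral is at least $-\frac18I_3-C\tau^2\int v^2$. In the second, we use $|\nabla w|^2-(\partial_rw)^2\le|\nabla g|^2\le C\mu^2$. Thus
\[
Q(w_0)\ge\Big(c-C\sigma-\frac C\mu\Big)I_2-\frac18I_3 .
\]
Finally, $|\Delta^2w|\le C\tau+C\mu\rho^{-3}$. By \eqref{eq:range}, $\int|\Delta^2w|v^2\le C\mu^{-1}I_2+CK^{-2}I_1$. Substituting these bounds in \eqref{eq:comm}, we conclude that
\begin{equation}\label{eq:lap}
I_1+I_2+I_3\le C\int e^{2w}|\Delta U|^2 .
\end{equation}

\textbf{Step three: the drift.} By Lemma \ref{lem:dist}, the $t$ component of $b$ is $O(1/\rho)$, and its $x$ component is $O(\eps/\rho)$. Use $e^w\nabla U=\nabla v-v\nabla w$, the inequality $\eps\le\sigma$, and \eqref{eq:gradt}. Then use \eqref{eq:range} and \eqref{eq:tang}. We get
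\[
\int e^{2w}|b\cdot\nabla U|^2\le C\int\frac{|\nabla_tv|^2+\mu^2v^2+\sigma^2|\nabla v|^2}{\rho^2}+C\tau^2\int v^2\le\frac CK(I_1+I_3)+\frac C\mu I_2 .
\]
So \eqref{eq:lap} holds with $L$ in place of $\Delta$. By \eqref{eq:energy} with $p=1$, we have $\int|\nabla v|^2+\tau^2v^2\le C(I_2+I_3)$. The lemma follows.
\end{proof}

\subsection{Gluing the two estimates}

\begin{proof}[Proof of Proposition \ref{prop:carleman}]
By density we may assume that $U\in C_c^\infty(\An\setminus\Gamma)$. We keep the notation \eqref{eq:param}. We will fix a dimensional $K\ge K_0$ below, and then take $c_*=\sigma_0/K$, decreasing $\sigma_0$ if necessary. Put $W=e^{w_0}$.

We first put the weight $W$ into Lemma \ref{lem:tube}. That lemma applies, with our $h$, to every $\tau'\in\T$ with $|\tau'-\tau|\le\tau/2$. Square it, multiply by $e^{-(\tau'-\tau)^2/(2\mu)}$, and sum over these $\tau'$. With $s=\log|X|$,
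\[
\sum_{\tau'}e^{-(\tau'-\tau)^2/(2\mu)}|X|^{-2\tau'}=W^2\sum_{\tau'}e^{-(\tau'-\tau+2\mu s)^2/(2\mu)} .
\]
On $\An$, the last sum lies between $e^{-1}$ and $2\tau$, because $\mu\ge1$ and $4\mu+1\le\tau/2$. Thus
\begin{equation}\label{eq:tubeW}
\norm{W(|V|+|\nabla V|)}\le C\tau^2\norm{W\rho\,LV}\qquad\text{for }V\in C_c^\infty(\An\cap\{0<\rho<h\}).
\end{equation}

Choose smooth functions $\zeta_1,\zeta_2$ of $|T|/h$ as follows. Let $\zeta_1$ equal $1$ on $\{|T|\le h/4\}$ and have support in $\{|T|<h/2\}$. Let $\zeta_2$ equal $1$ on $\{|T|\ge h/8\}$ and have support in $\{|T|>h/16\}$. Then $|\nabla\zeta_i|+|L\zeta_i|\le C\tau^2$. Let $a_1$ and $a_2$ be the $L^2(dm)$ norms of $W(|U|+|\nabla U|)$ over $\{|T|\le h/4\}$ and $\{|T|\ge h/4\}$, respectively. Put
\[
F=\norm{W\rho\,LU},\qquad g_1=\mu(h/4)^{1+\alpha},\qquad g_2=\mu(h/8)^{1+\alpha}.
\]
Apply \eqref{eq:tubeW} to $\zeta_1U$, and apply Lemma \ref{lem:outer} to $\zeta_2U$. On the support of $\zeta_2U$ we have $\tau^{-1}\le\rho\le C$, so the factors $\rho$ and $\delta^{-k}$ cost only powers of $\tau$. We obtain
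\[
a_1\le\tau^{C_0}(F+a_2),\qquad e^{g_1}a_2\le\tau^{C_0}\big(e^{C\mu}F+e^{g_2}a_1\big),
\]
where $C_0$ does not depend on $K$. Now
\[
g_1-g_2\ge g_1/2\ge c\mu h=\tfrac12cc_1K\log\tau .
\]
Fix $K$ so large that $e^{g_1-g_2}\ge2\tau^{2C_0}$. The two inequalities then give $a_1+a_2\le e^{C\mu}F$, since $\tau\le e^\mu$. Finally, $|X|^{-\tau}\le W\le e^{4\mu}|X|^{-\tau}$ on $\An$, and $e^\mu=\tau^{K\eps\tau}$.
\end{proof}

\section{Doubling inequalities on the boundary}\label{sec:doubling}

We now prove the two alternatives (a) and (b) of the introduction.

\begin{lemma}[Small frequencies stay bounded]\label{lem:trap}
There is $c_2\in(0,1)$ with the following property. Let $u$ be a solution in $B_e$ with $N(1)\le\bar N$, where $\bar N\ge1$ and $\eps\bar N\le c_2$. Then $N(r)\le C\bar N$ for all $0<r\le1/e$.
\end{lemma}

\begin{proof}
Let $\Psi$ be as in Lemma \ref{lem:flatten}, and put $\tilde u=u\circ\Psi^{-1}$. Then $\divv(|t|^{-k}A\nabla\tilde u)=0$ for a matrix $A$ with $|A-I|\le C\eps$. Since $\Psi$ preserves $|X|$, the function $H$ changes by a bounded factor. We may therefore work with $\tilde u$ and the flat measure.

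Let $\tau\in\T$ and $\nu=\tau+\frac{d+1}2$. Let $\chi$ be a radial cutoff that equals $1$ on $\{r/2\le|X|\le2\}$, has support in $\{r/4\le|X|\le5/2\}$, and satisfies $|X||\nabla\chi|\le C$. For $U=\chi\tilde u$ and a test function $\psi$,
\[
\int\nabla U\cdot\nabla\psi\,dm=\int\Big((I-A)\nabla U\cdot\nabla\psi+\tilde u\,A\nabla\chi\cdot\nabla\psi-\psi\,A\nabla\tilde u\cdot\nabla\chi\Big)\,dm .
\]
We have $\int|\nabla U||\nabla\psi|\,dm\le[U]_\tau[\psi]_{1-d-\tau}$. So Lemma \ref{lem:gap} gives
\[
[U]_\tau\le C\eps\tau[U]_\tau+C\tau\norm{\,|X|^{1-\nu}|\nabla\chi|\big(|\tilde u|+|X||\nabla\tilde u|\big)}.
\]
If $\eps\tau$ is small, we absorb the first term. By Caccioppoli's inequality,
\[
\int_{r/2<|X|<2}|X|^{-2\nu}\tilde u^2\,dm\le C(4/r)^{2\nu}H(r)+C2^{-2\nu}H(e).
\]
Add $(er)^{-2\nu}H(r/2)$ to both sides. The left side then dominates both $(er)^{-2\nu}H(er)$ and $H(1)$. Hence
\[
(er)^{-2\nu}H(er)+H(1)\le C(4/r)^{2\nu}H(r)+C2^{-2\nu}e^{2\bar N}H(1).
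\]
Choose $\tau\le C\bar N$ so large that the last term is at most $H(1)$. This choice is permitted if $c_2$ is small. It gives $H(er)\le C(4e)^{2\nu}H(r)$.
\end{proof}

\begin{lemma}[Large frequencies grow slowly]\label{lem:growth}
There is $c_3>0$ with the following property. Let $u$ be a solution in $B_e$ with $N(1)\le\bar N$, where $\bar N\ge3$, $\eps\bar N\ge c_2$ and $\eps\log\bar N\le c_3$. Then
\[
N(1/e)\le(1+C\eps\log\bar N)\,\bar N .
\]
\end{lemma}

\begin{proof}
Replacing $\eps$ by $\eps/c_2$, we may assume that $\eps\bar N\ge1$. If $c_3$ is small, then $\bar N$ is large, and Proposition \ref{prop:carleman} applies for every $\tau\in[\bar N,2\bar N]$. Let $\chi$ be a radial cutoff with $|\nabla^j\chi|\le C\tau^j$ for $j=1,2$, such that
\[
\chi=1\ \text{ if }\ \frac{1-1/\tau}e\le|X|\le\Big(1-\frac2\tau\Big)e,\qquad
\chi=0\ \text{ unless }\ \frac{1-2/\tau}e\le|X|\le\Big(1-\frac1\tau\Big)e .
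\]
Then $L(\chi u)$ is supported in two thin shells. There $\rho|L(\chi u)|\le C\tau^2(|u|+|\nabla u|)$, and $|X|^{-2\tau}$ is comparable to $e^{2\tau}$ on the inner shell and to $e^{-2\tau}$ on the outer one. Proposition \ref{prop:carleman} and \eqref{eq:cacc} give
\[
H(1)\le H(1/e)+\norm{\,|X|^{-\tau}\chi u}^2\le\tfrac12e^{2E}\big(e^{2\tau}H(1/e)+e^{-2\tau}H(e)\big),
\]
where $E=C\eps\bar N\log\bar N$. If $c_3$ is small then $E\le\bar N$, and we may take $\tau=\bar N+E$. The term containing $H(e)$ is then at most $\frac12H(1)$. Thus $N(1/e)\le\tau+E=\bar N+2E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Condition \eqref{eq:H} is invariant under scaling, so we may assume that $r_0=1$. By Lemma \ref{lem:regraph}, $\delta$ agrees in $B_8$ with the distance to a $1$-Lipschitz graph. Hence \eqref{eq:apriori} holds. Fix $P\in\Gamma\cap B_3$, and for $j\ge0$ put
\[
N_j=\max\{3,N(P,e^{-j})\},\qquad y_j=\log N_j,\qquad\eps_j=2\omega(16e^{-j}),\qquad S_j=\sum_{i=0}^j\eps_i .
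\]
It suffices to bound $\sup_jN_j$. Below, ``large'' means large in terms of $n$, $\omega$ and $M$. By \eqref{eq:apriori} and \eqref{eq:H}, for large $j$ we have
\begin{equation}\label{eq:large}
y_j\le2\beta j,\qquad j\eps_j\le S_j\le3c_0\log\log j .
\end{equation}

By Lemma \ref{lem:regraph}, at the scale $e^{-j}$ around $P$ we may apply Lemmas \ref{lem:trap} and \ref{lem:growth} with $\eps=\eps_j$. Call $j$ \emph{terminal} if $\eps_jN_j\le c_2$. If $j$ is terminal, then $N_i\le CN_j$ for all $i\ge j$. In view of \eqref{eq:apriori}, it is therefore enough to find a terminal index bounded in terms of $n$, $\omega$ and $M$. If $j$ is not terminal, Lemma \ref{lem:growth} shows that
\begin{equation}\label{eq:rec}
\eps_jy_j\le c_3\quad\Longrightarrow\quad y_{j+1}\le(1+C_1\eps_j)\,y_j,
\end{equation}
with a dimensional constant $C_1$. We fix $c_0$ so that $28\beta c_0\le c_3$ and $6C_1c_0\le1$.

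Let $p_i=2^{4^i}$ for $i\ge1$. The intervals $[p_i/2,p_i^2]$ are disjoint, and $\log\log(p_i^2)\le2i$. So \eqref{eq:large} shows that there are arbitrarily large $p$ with
\[
\sum_{p/2\le j\le p^2}\eps_j\le7c_0 .
\]
Fix such a $p$, large and independent of $P$ and $u$. We claim that if $j\ge p$ and no index in $[p,j)$ is terminal, then
\begin{equation}\label{eq:claim}
y_j\le2\beta p\,\exp\Big(C_1\sum_{p\le i<j}\eps_i\Big)\le2\beta p\sqrt{\log j}.
\end{equation}
The second inequality follows from \eqref{eq:large}. The first holds for $j=p$. It passes from $j$ to $j+1$ by \eqref{eq:rec}, once we check that $\eps_jy_j\le c_3$.

If $p\le j\le p^2$, the monotonicity of $\eps_j$ gives $j\eps_j/2\le\sum_{j/2\le i\le j}\eps_i\le7c_0$. Hence $\eps_jy_j\le28\beta c_0\le c_3$. If $j>p^2$, then \eqref{eq:large} and the inductive hypothesis give
\[
\eps_jy_j\le\frac{3c_0\log\log j}j\cdot2\beta\sqrt{j\log j}\le c_3,
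\]
because $p$ is large. This proves the claim.

As long as no terminal index has occurred, \eqref{eq:large} and \eqref{eq:claim} give
\[
\eps_jN_j\le\frac{3c_0\log\log j}j\,\exp\big(2\beta p\sqrt{\log j}\big).
\]
The right side tends to $0$ as $j\to\infty$. So a terminal index occurs before a bound that depends only on $n$, $\omega$ and $M$.
\end{proof}

\section{The covering argument}\label{sec:cover}

We first prove Theorem \ref{thm:lip}, and we work under its hypotheses. Put $r_j=e^{-j}$. Until that proof is complete, constants may depend on $n$ and $M$.

By \eqref{eq:apriori}, $N(P,1)\le C$ for all $P\in\Gamma\cap B_3$. Choose numbers $0=\tau_0<\tau_1<\dots<\tau_I$ outside $\F'$, depending only on $n$ and $M$, such that $\tau_I$ exceeds this bound and each interval $[\tau_{i-1},\tau_i]$ contains at most one point of $\F'$. Take $\eps$ so small that Lemma \ref{lem:persist} applies to $\tau_1,\dots,\tau_I$. Then the \emph{level}
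\[
\ell(P,j)=\min\{i\ge1:N(P,r_j)\le\tau_i\},\qquad P\in\Gamma\cap B_3,\quad j\ge0,
\]
is well defined, and it is non-increasing in $j$. In particular,
\begin{equation}\label{eq:unif}
\mathscr N_u(P,r_j)\le e^{6\tau_I}\qquad\text{for }j\ge2 .
\end{equation}
We call $(P,j)$ \emph{bad} if $\Crit(u)$ meets $B_{2r_j}(P)\cap\{\delta\ge r_j/e\}$. The next lemma says that, in co-dimension two, a bad pair forces the level to drop on a definite portion of the nearby boundary. Each boundary point can drop at most $I$ times, so the bad pairs will satisfy a packing condition.

\begin{lemma}\label{lem:drop}
Let $d=n-2$. There is an integer $J=J(n,M)$ such that the following holds if $\eps\le\eps(n,M)$. For $j\ge J$, put
\[
D_j=\{P\in\Gamma\cap B_3:\ \ell(P,j+J)<\ell(P,j-J)\}.
\]
If $P_0\in\Gamma\cap B_2$ and $(P_0,j)$ is bad, then $\HD^d(D_j\cap B_{r_j}(P_0))\ge r_j^d/J$.
\end{lemma}

\begin{proof}
Suppose not. Then for every large $l$ there is a counterexample with $J=l$ and $\eps\le1/l$. Translate $P_0$ to $0$, rescale $r_j$ to $1$, and normalize so that $H(1)=1$. We obtain graphs $\Gamma_l$ and solutions $u_l$ with $H_{u_l}(e^i)\le e^{2i\tau_I}$ for $0\le i\le l$. By Lemma \ref{lem:compact}, a subsequence converges to an entire solution $v$ of the flat problem with $H_v(1)=1$. Each $u_l$ has a critical point in $B_2\cap\{\delta_l\ge1/e\}$. Hence $v$ has a critical point outside $\R^d$.

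Fix affinely independent points $P^0,\dots,P^d\in\R^d\cap B_{1/2}$. The rescaled set $D_j$ has measure less than $1/l$ in $B_1$. So for each $a$ we can find points $P_l^a\in\Gamma_l$ outside this set with $P_l^a\to P^a$. The level at $P_l^a$ is constant over the scales $e^i$, $|i|\le l$. Passing to a subsequence, we may assume that it equals a fixed number $\ell_a$. In the limit,
\[
\tau_{\ell_a-1}\le N_v(P^a,e^i)\le\tau_{\ell_a}\qquad\text{for all }i\in\mathbb Z .
\]
Letting $i\to\pm\infty$, we see that the expansion of $H_v(P^a,\cdot)$ in Lemma \ref{lem:spec} contains only exponents $\nu\in[\tau_{\ell_a-1},\tau_{\ell_a}]$. There is at most one such exponent, so $v$ is homogeneous about $P^a$.

The degree $\Lambda\ge1$ is the same for every $a$, because it is determined by the growth of $H_v$ at infinity. Subtracting the Euler identities $(X-P^a)\cdot\nabla v=\Lambda v$ from one another, we find that $v$ does not depend on $x$. Since $t\in\R^2$, it follows that
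\[
v=\rho^\Lambda Y(\theta),\qquad Y''+\Lambda(\Lambda-1)Y=0,\qquad Y\not\equiv0 .
\]
By uniqueness for this ordinary differential equation, $Y$ and $Y'$ have no common zero. Thus $|\nabla v|^2=\rho^{2\Lambda-2}(\Lambda^2Y^2+Y'^2)>0$ outside $\R^d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
For each $j$, choose a maximal $r_j$-separated subset of $\Gamma\cap B_2$. Let $K_j$ be the number of its points $P$ for which $(P,j)$ is bad. We claim that
\begin{equation}\label{eq:pack}
\sum_{j\ge0}K_jr_j^{n-2}\le C .
\end{equation}
We always have $K_j\le Cr_j^{-d}$, and this gives \eqref{eq:pack} when $d<n-2$. Suppose that $d=n-2$. The balls $B_{r_j}(P)$ have bounded overlap, so Lemma \ref{lem:drop} gives $K_jr_j^d\le C\HD^d(D_j)$ for $j\ge J$. Since the level is integer valued and monotone,
\[
\sum_{j\ge J}\mathbf 1_{D_j}(P)\le\sum_{j\ge J}\big(\ell(P,j-J)-\ell(P,j+J)\big)\le2JI .
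\]
Integrating over $\Gamma\cap B_3$ proves \eqref{eq:pack}.

Now let $0<s\le1$, and split $Z=(\Crit(u)\cup\Gamma)\cap B_1$ according to the size of $\delta$. The $s$-neighborhood of $Z\cap\{\delta<s\}$ lies in $B_2\cap\{\delta<2s\}$, which has volume at most $Cs^{n-d}\le Cs^2$. The set $Z\cap\{\delta>r_2\}$ is handled by Lemma \ref{lem:whitney}.

Every other point of $Z$ satisfies $r_j/e<\delta\le r_j$ for some $j\ge2$ with $r_j\ge s$. Such a point lies in $B_{2r_j}(P)$ for one of the $K_j$ bad points $P$. By \eqref{eq:unif} and Lemma \ref{lem:whitney}, rescaled, each bad point contributes at most $Cr_j^{n-2}s^2$ to the volume of $B_s(Z)$. Summing with \eqref{eq:pack}, we get $\Leb^n(B_s(Z))\le Cs^2$.

The bound on $\HD^{n-2}(Z)$ follows by letting $s\to0$. Finally, $Z\setminus\Gamma$ is countably $(n-2)$-rectifiable by Lemma \ref{lem:whitney}, and $\Gamma$ is a Lipschitz graph of dimension at most $n-2$.
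\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $r_0=1$. Let $M'$ be the constant of Theorem \ref{thm:doubling}. Condition \eqref{eq:H} implies that $\omega(r)\to0$ as $r\to0$. So we can choose $r\le1/3$, depending only on $n$, $\omega$ and $M$, such that $2\omega(16r)$ is at most the constant $\eps(n,M')$ of Theorem \ref{thm:lip}. By Lemma \ref{lem:regraph}, that theorem applies, after rescaling, in every ball $B_r(P)$ with $P\in\Gamma\cap B_2$. At most $Cr^{-d}$ of these balls cover $B_1\cap\{\delta<r/2\}$. The rest of $Z$ is handled by Lemma \ref{lem:whitney} with $\eta=r/2$, which applies because $\delta$ agrees in $B_8$ with the distance to a $1$-Lipschitz graph.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
Put $M=8^{\nu+1}$. If $\mathscr N_u(P,r)>M$ for all small $r$, then iteration gives $H(P,r)=O(r^{\nu+1})$, contrary to the hypothesis. So $\mathscr N_u(P,r)\le M$ for some arbitrarily small $r$. For such an $r$, small enough, Lemma \ref{lem:regraph} allows us to apply Theorem \ref{thm:lip} in $B_r(P)$.
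\end{proof}

\appendix

\section{The changes of variables}\label{sec:app}

In the first three lemmas, $\Gamma$ is the graph of an $\eps$-Lipschitz function $\phi$ with $\phi(0)=0$.

\begin{lemma}\label{lem:dist}
If $\eps\le1/2$, then $\delta=(1+O(\eps))\rho$, and almost everywhere
\[
b=-k\,\frac{(0,t-\phi(x))}{\rho^2}+O\Big(\frac\eps\rho\Big).
\]
\end{lemma}

\begin{proof}
Let $P=(p,\phi(p))$ be a nearest point to $X$ on $\Gamma$. Then
\[
|x-p|^2+|t-\phi(p)|^2=\delta^2\le\rho^2\le\big(|t-\phi(p)|+\eps|x-p|\big)^2 .
\]
Hence $|x-p|\le3\eps\delta$, and so $X-P=(0,t-\phi(x))+O(\eps\rho)$. It remains to note that $b=-k(X-P)/\delta^2$ wherever $\delta$ is differentiable.
\end{proof}

\begin{lemma}[Anisotropic smoothing]\label{lem:whitneyext}
Let $\eps\le\sigma\le1$ and $\lambda=\eps/\sigma$. There is a continuous map $\Phi_\sigma:\R^n\to\R^{n-d}$, smooth off $\Gamma$, such that $|\Phi_\sigma(X)-\phi(x)|\le C\lambda\rho$ and
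\[
|\nabla_x^i\nabla_t^j\Phi_\sigma|\le C\lambda\,\sigma^i\rho^{1-i-j},\qquad1\le i+j\le4 .
\]
\end{lemma}

\begin{proof}
For $\sigma=1$ this is Whitney's extension \cite[Chapter VI]{Stein}. Let $\{\psi_Q\}$ be a smooth partition of unity associated with the Whitney cubes of $\R^n\setminus\Gamma$, and let $(x_Q,t_Q)$ be the center of $Q$. Set $\Phi_1=\sum_Q\psi_Q\,\phi(x_Q)$ off $\Gamma$, and $\Phi_1=\phi(x)$ on $\Gamma$. On the support of $\psi_Q$ we have $|\phi(x_Q)-\phi(x)|\le C\eps\rho$ and $|\nabla^j\psi_Q|\le C\rho^{-j}$. The estimates follow, since $\nabla^j\Phi_1=\sum_Q\nabla^j\psi_Q\,(\phi(x_Q)-\phi(x))$ for $j\ge1$.

In general, apply this construction to the $\lambda$-Lipschitz function $y\mapsto\phi(y/\sigma)$, and evaluate the result at $(\sigma x,t)$.
\end{proof}

Flattenings with scale-dependent smoothing were used for these operators in \cite{DFMDahl,EJS}. We need one that also preserves the distance to the origin.

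\begin{lemma}[Flattening]\label{lem:flatten}
If $\eps$ is small, there is a bi-Lipschitz map $\Psi=(y,z):\R^n\to\R^d\times\R^{n-d}$, smooth off $\Gamma$, with $\Psi(\Gamma)=\R^d$ and
\[
|\Psi(X)|=|X|,\qquad|D\Psi-I|\le C\eps,\qquad|z-(t-\phi(x))|\le C\eps\rho .
\]
If $V$ is smooth and $U=V\circ\Psi$, then almost everywhere in $\An$
\begin{equation}\label{eq:pullback}
|LU-L_0V|\le C\eps\Big(|\nabla\nabla_zV|+(|z|+\eps)|\nabla^2V|+\frac{|\nabla V|}{|z|}\Big),
\end{equation}
where $L_0V$ and the derivatives of $V$ are evaluated at $\Psi(X)$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_1$, so that $|\Phi|\le C\eps|X|$. Set $\Psi(0)=0$ and
\[
\Psi(X)=q(X)\,\big(x,\,t-\Phi(X)\big),\qquad q=(1-p)^{-1/2},\qquad p=\frac{\Phi\cdot(2t-\Phi)}{|X|^2}.
\]
Then $|\Psi(X)|=|X|$. Since $|p|+|X||\nabla p|\le C\eps$, we get $|D\Psi-I|\le C\eps$ off $\Gamma$, and also the estimate for $z$. Almost every line misses $\Gamma$, so $\Psi-\mathrm{id}$ is $C\eps$-Lipschitz. Thus $\Psi$ is a bi-Lipschitz bijection, and $z=0$ exactly on $\Gamma$.

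In $\An$ we have $|t|\le\rho+C\eps$. Therefore
\[
|p|+|\nabla_xp|\le C\eps(\rho+\eps),\qquad|\nabla^2p|\le C\eps/\rho .
\]
It follows that $\nabla_xy=I+O(\eps(\rho+\eps))$, that $\nabla_ty=O(\eps)$, and that $|\nabla^2\Psi|\le C\eps/\rho$. With $G=D\Psi\,D\Psi^T$, the chain rule gives
\[
LU=\sum_{i,j}G_{ij}\,\partial_{ij}V+(\Delta\Psi+D\Psi\,b)\cdot\nabla V .
\]
The $yy$ block of $G-I$ is $O(\eps(\rho+\eps))$, and its other blocks are $O(\eps)$. By Lemma \ref{lem:dist}, $\Delta\Psi+D\Psi\,b=-k(0,z)/|z|^2+O(\eps/\rho)$. This proves \eqref{eq:pullback}.
\end{proof}

\begin{lemma}[Local representation]\label{lem:regraph}
Let $\Gamma$ be the graph of any $\phi\in C^1(\R^d;\R^{n-d})$, and let $P=(p,\phi(p))$. Suppose that $|\nabla\phi-\nabla\phi(p)|\le\eta\le1/2$ in $B_{16r}(p)$. Then, after a rigid motion taking $P$ to $0$, there is a $2\eta$-Lipschitz graph that coincides with $\Gamma$ in $B_{16r}$. The two distance functions coincide in $B_{8r}$.
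\end{lemma}

\begin{proof}
The difference between $\phi$ and its affine approximation at $p$ is $\eta$-Lipschitz on $\overline{B_{16r}(p)}$. Extend it to $\R^d$ with the same constant, by composing with the nearest point projection onto this ball. The resulting graph agrees with $\Gamma$ in $B_{16r}(P)$. It has the form $\{Y+F(Y):Y\in\Pi\}$, where $\Pi$ is the tangent plane at $P$ and $F$ is $\eta$-Lipschitz.

Let $F_\Pi$ be the component of $F$ parallel to $\Pi$. By the contraction principle, $Y\mapsto Y+F_\Pi(Y)$ is a bijection of $\Pi$, and its inverse has Lipschitz constant at most $1/(1-\eta)$. So we have a graph over $\Pi$ with constant at most $\eta/(1-\eta)\le2\eta$. Finally, for either graph, the points nearest to a point of $B_{8r}(P)$ lie in $B_{16r}(P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson and L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique continuation at the boundary}, Comm. Pure Appl. Math. \textbf{50} (1997), 935--969.

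\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.

\bibitem{CNV} J. Cheeger, A. Naber and D. Valtorta, \emph{Critical sets of elliptic equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 173--209.

\bibitem{DFMDahl} G. David, J. Feneuil and S. Mayboroda, \emph{Dahlberg's theorem in higher co-dimension}, J. Funct. Anal. \textbf{276} (2019), 2731--2820.

\bibitem{DFM} G. David, J. Feneuil and S. Mayboroda, \emph{Elliptic theory for sets with higher co-dimensional boundaries}, Mem. Amer. Math. Soc. \textbf{274} (2021), no.~1346.

\bibitem{Ding} Y. Ding, \emph{An existence theorem of harmonic functions with polynomial growth}, Proc. Amer. Math. Soc. \textbf{132} (2004), 543--551.

\bibitem{EJS} M. Engelstein, C. Jeznach and Y. Sire, \emph{Singular set estimates for solutions to elliptic equations in higher codimension}, Proc. Lond. Math. Soc. \textbf{132} (2026), no.~6, e70172. Numbering refers to arXiv:2502.03294.

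\bibitem{FGJW} B. Foster, J. Greilhuber, X. Jiang and Z. Wang, \emph{Sharp upper bounds for critical sets of harmonic functions}, arXiv:2612.11442.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem{HHL} Q. Han, R. Hardt and F.-H. Lin, \emph{Geometric measure of singular sets of elliptic equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 1425--1443.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators IV}, Springer, 1985, Chapter 28.

\bibitem{HJ} Y. Huang and W. Jiang, \emph{Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients}, arXiv:2309.08089.

\bibitem{JK} D. Jerison and C. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

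\bibitem{JW} W. Jiang and J. Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.

\bibitem{KZ22} C. Kenig and Z. Zhao, \emph{Boundary unique continuation on $C^1$-Dini domains and the size of the singular set}, Arch. Ration. Mech. Anal. \textbf{245} (2022), 1--88.

\bibitem{KZ23} C. Kenig and Z. Zhao, \emph{Examples of non-Dini domains with large singular sets}, Adv. Nonlinear Stud. \textbf{23} (2023); arXiv:2212.01541.

\bibitem{KT} H. Koch and D. Tataru, \emph{Carleman estimates and unique continuation for second-order elliptic equations with nonsmooth coefficients}, Comm. Pure Appl. Math. \textbf{54} (2001), 339--360.

\bibitem{KN} I. Kukavica and K. Nystr\"om, \emph{Unique continuation on the boundary for Dini domains}, Proc. Amer. Math. Soc. \textbf{126} (1998), 441--446.

\bibitem{LS} F.-H. Lin and Z. Shen, \emph{Critical sets of elliptic equations with rapidly oscillating coefficients in two dimensions}, arXiv:2204.02532.

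\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897; arXiv:1403.4176.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Tolsa} X. Tolsa, \emph{Unique continuation at the boundary for harmonic functions in $C^1$ domains and Lipschitz domains with small constant}, Comm. Pure Appl. Math. \textbf{76} (2023), 305--336.

\end{thebibliography}

\end{document}
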